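# Capacity of Compound MIMO Gaussian Channels Beyond the Spectral Norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a multiple-input multiple-output (MIMO) Gaussian channel whose matrix lies in a ball of a unitarily invariant norm. For the spectral norm, Sun, Koksal, and Shroff reduced the capacity to a scalar problem with zero duality gap, and asked about other norms, in particular the Frobenius norm. We give an exact scalar formula for the Frobenius norm, valid for every nominal channel, radius, and signal-to-noise ratio: a worst-case channel is diagonal except for one $2\times2$ block. We then extend the spectral-norm theorem to norm balls satisfying a log-convexity condition. For the Schatten $p$-norm, the duality gap vanishes up to the radius $2^{1/p}(1-1/p)\sigma_{\min}$, and this constant is optimal. Finally, we show that only multiples of the spectral norm admit the diagonal formula at all radii. The main tools are a second-variation argument and a weighted determinant inequality.

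## I. Introduction

A transmitter that knows its MIMO channel achieves capacity by water-filling over the eigenmodes [2]. If it knows only a set containing the channel, the relevant limit is the compound capacity. This is a max-min problem whose objective is not convex in the channel matrix.

For additive errors, rank-one channels were treated by Wiesel, Eldar, and Shamai [3]. Loyka and Charalambous [4] solved several cases with a spectral-norm bound and conjectured that the duality gap is zero. Sun, Koksal, and Shroff [1] proved this by showing that a worst-case error is diagonal in the singular bases of the nominal channel. The saddle-point property was later extended to other performance metrics [5]. Broader uncertainty classes were handled in [6] for received-SNR and error-probability criteria. Schatten-norm errors also appear in the work of Al-Ali and Ho (see [7]), whose full text was not available for comparison. The diagonal property was shown in [1] to fail for the nuclear norm, and the other unitarily invariant norms were left open.

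In this paper, we settle that question and give two positive results.

- Theorem 1 determines the capacity for the Frobenius norm, with no restriction on the data.
- Theorem 2 contains the spectral-norm theorem of [1] as a special case. Theorem 3 applies it to every Schatten norm, with the optimal constant.
- Theorem 4 shows that, without a restriction on the radius, the determinant lemma, the capacity formula, and the strong duality of [1] all fail for every other unitarily invariant norm.

## II. System Model

### A. Notation

We write $X^H$ for the conjugate transpose, $X(S)$ for the principal submatrix indexed by $S$, and $\sigma(X)$ for the vector of singular values. A unitarily invariant norm has the form $|||X|||=\|\sigma(X)\|$. The vector norm $\|\cdot\|$ is permutation invariant and nondecreasing in the modulus of each entry [8]. Short vectors are padded with zeros. The choice $\|\cdot\|_p$ gives the Schatten $p$-norm, and $p=2$ gives the Frobenius norm $\|X\|_F$.

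### B. Channel Model

The channel is $y=\sqrt\gamma Hx+n$, with standard complex Gaussian noise and

$$H\in\mathcal H=\{H\in\mathbb C^{r\times t}:|||H-H_0|||\le\varepsilon\}.$$

Let $m=\min\{r,t\}\ge2$. We work throughout in the singular bases of $H_0$, so $H_0$ is diagonal with entries $\sigma_{0,1}\ge\dots\ge\sigma_{0,m}\ge0$.

### C. Power Constraint

The input covariance $Q$ lies in a nonempty compact convex set $\mathcal Q$ of positive semidefinite matrices, invariant under unitary conjugation. An example is the sum power constraint $\operatorname{Tr}Q\le t$. Put $B_{\mathcal Q}=\{\lambda:\operatorname{diag}(\lambda)\in\mathcal Q\}$.

## III. Optimal Transmit Covariance Design

Let $I(Q,H)=\log\det(I+\gamma HQH^H)$. The compound capacity, the min-max capacity, and the diagonal formula of [1] are

$$C_{\max\min}=\max_{Q\in\mathcal Q}\min_{H\in\mathcal H}I(Q,H),\qquad C_{\min\max}=\min_{H\in\mathcal H}\max_{Q\in\mathcal Q}I(Q,H),$$

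$$C_{\rm diag}=\max_{\lambda\in B_{\mathcal Q}}\ \min_{\sigma\ge0,\ \|\sigma-\sigma_0\|\le\varepsilon}\ \sum_{i=1}^m\log(1+\gamma\lambda_i\sigma_i^2).\tag{1}$$

A standard symmetry argument shows that *some diagonal $Q$ is optimal, whatever the norm*. Indeed, $\min_H I(Q,H)$ is concave in $Q$. It is unchanged by $Q\mapsto DQD$ for diagonal sign matrices $D$, because matching sign changes of rows and columns preserve $\mathcal H$. Averaging over $D$ replaces $Q$ by its diagonal.

By [1, Theorem 2], exchanging max and min in (1) gives $C_{\min\max}$. Hence

$$C_{\max\min}\le C_{\rm diag}\le C_{\min\max}.\tag{2}$$

### A. Main Result

**Theorem 1.** *For the Frobenius norm and all $H_0,\varepsilon,\gamma,\mathcal Q$,*

$$\begin{aligned}C_{\max\min}=\max_{\lambda\in B_{\mathcal Q}}\min_{i<j}\min_{\sigma,\tau}\Big[&\sum_{l\ne i,j}\log(1+\gamma\lambda_l\sigma_l^2)\\&+\log\big(1+\gamma\lambda_i\sigma_i^2+\gamma\lambda_j\sigma_j^2+\tau^2\gamma^2\lambda_i\lambda_j\sigma_i^2\sigma_j^2\big)\Big].\end{aligned}\tag{3}$$

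*The indices run over $1,\dots,m$. With $a_l=\sigma_{0,l}\sigma_l$, the last minimum is over $\sigma\ge0$ and $\tau\in[0,1]$ satisfying*

$$\|\sigma-\sigma_0\|_2^2+2\Big(a_i+a_j-\sqrt{a_i^2+a_j^2+2\tau a_ia_j}\Big)\le\varepsilon^2.\tag{4}$$

*Any maximizer $\lambda$ gives an optimal covariance $\operatorname{diag}(\lambda)$.*

*Proof.* See Appendix A. ∎

Setting $\tau=1$ recovers (1). Thus the Frobenius norm needs one pair of modes and one extra scalar, the sine of the angle between their two columns. Theorem 4 shows that this scalar cannot be dropped. The key step is the following lemma.

**Lemma 1 (One-Block Lemma).** *Let $\Sigma,\Lambda$ be nonnegative diagonal $n\times n$ matrices, $n\ge2$. The problem*

$$\min_{\|\Delta\|_F\le\varepsilon}\det\big[I+(\Sigma+\Delta)\Lambda(\Sigma+\Delta)^H\big]$$

*has a solution that is diagonal outside one $2\times2$ principal submatrix.*

*Proof.* See Appendix E. ∎

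### B. When the Duality Gap Is Zero

For $1\le k\le m$, let $\mathcal D_k=\{\delta\in\mathbb R^k:\delta\ge0,\ \|\delta\|\le\varepsilon\}$.

**Theorem 2.** *Suppose that the following hold for some $k$, with $s=\sigma_{0,k}$.*

1. *Every $\delta\in\mathcal D_k$ has $\max_i\delta_i<s$, and $\mathcal K=\{(\log(s-\delta_i))_{i\le k}:\delta\in\mathcal D_k\}$ is convex.*
2. *Every $\delta\in\mathcal D_k$ satisfies $\|(\delta,\sigma_{0,k+1},\dots,\sigma_{0,m})\|\le\varepsilon$.*

*Then $\mathcal X=\{(\log(\sigma_{0,i}-\delta_i))_{i\le k}:\delta\in\mathcal D_k\}$ is convex, and all three quantities in (2) equal the value of the concave-convex problem*

$$\max_{\lambda\in B_{\mathcal Q}}\min_{x\in\mathcal X}f(\lambda,x),\qquad f(\lambda,x)=\sum_{i=1}^k\log(1+\gamma\lambda_ie^{2x_i}).\tag{5}$$

*Moreover, $I$ has a saddle point consisting of diagonal matrices.*

*Proof.* See Appendix B. ∎

For the spectral norm, let $k$ count the $\sigma_{0,i}$ exceeding $\varepsilon$; if there are none, all capacities vanish. Then $\mathcal K$ is a cube and both conditions hold, so we recover the capacity theorem of [1]. For any norm, condition 2 is automatic when $k=\operatorname{rank}H_0$.

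Theorem 2 rests on a bound that uses all the singular values of the error.

**Lemma 2 (Weighted Determinant Inequality).** *Let $\Sigma=\operatorname{diag}(s_i)$ and $\Lambda=\operatorname{diag}(\lambda_i)\succeq0$ be $n\times n$. Let $\Delta=U\operatorname{diag}(\delta)V^H$ be a singular value decomposition with $\max_j\delta_j<\min_is_i$. Put $P_{ij}=(|U_{ij}|^2+|V_{ij}|^2)/2$. Then*

$$\det\big[I+(\Sigma+\Delta)\Lambda(\Sigma+\Delta)^H\big]\ge\prod_i(1+\lambda_ih_i^2),\qquad h_i=\prod_j(s_i-\delta_j)^{P_{ij}}.$$

*Proof.* See Appendix F. ∎

This is a weighted relative of Fiedler's bound for the determinant of a Hermitian sum [9].

**Theorem 3.** *Consider the Schatten $p$-norm, $1\le p<\infty$, and let $\sigma_{\min}$ be the least nonzero singular value of $H_0\neq0$. The conclusions of Theorem 2 hold, with $k=\operatorname{rank}H_0$, whenever*

$$\varepsilon\le\rho_p\,\sigma_{\min},\qquad\rho_p=2^{1/p}(1-1/p).$$

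*No larger constant guarantees a zero duality gap, even under the sum power constraint.*

*Proof.* See Appendix C. ∎

### C. The Spectral Norm Is Exceptional

**Theorem 4.** *If the norm is not a multiple of the spectral norm, then there are $H_0,\varepsilon,\gamma$ such that, under the sum power constraint,*

$$C_{\max\min}<C_{\rm diag}\le C_{\min\max}.$$

*In particular, the diagonal-minimizer property of [1, Lemma 1] fails for this norm.*

*Proof.* See Appendix D. ∎

## IV. Discussion

One might hope that Lemma 1 holds for all unitarily invariant norms, perhaps with a larger block of fixed size. It does not. On $2k\times2k$ matrices, take the unit ball of $\max\{\|\sigma(\cdot)\|_\infty,\|\sigma(\cdot)\|_1/k\}$. Let $\Sigma$ and $\Lambda$ consist of $k$ copies of $\operatorname{diag}(2,5/2)$ and $\operatorname{diag}(1,12/5)$, respectively.

Each function $\log(1+\lambda_i(s_i-\delta)^2)$ is concave on $[0,1]$. It starts at $\log5$ or $\log16$ and drops by $\log(5/2)$. An error that is diagonal outside an $\ell\times\ell$ principal submatrix therefore gives a determinant of at least $80^k(2/5)^k16^{-\ell}=32^k16^{-\ell}$. On the other hand, $k$ copies of the error $-\frac12\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ used in [1] give $31.85^k$. So $\ell$ must grow linearly with $k$.

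Two limitations remain. We do not claim that the inner problem in (3) is convex. We also have no general capacity formula for Schatten norms with $p\notin\{2,\infty\}$ beyond the radius in Theorem 3.

## V. Conclusion

The diagonal capacity formula holds at all radii only for multiples of the spectral norm. For the other Schatten norms it holds, with strong duality, up to an explicit radius that is optimal for strong duality. For the Frobenius norm, coupling one pair of eigenmodes gives the exact capacity at every radius.

## Appendix A: Proof of Theorem 1

We may take $Q$ diagonal. Setting the entries of $H$ outside its leading $m\times m$ submatrix to zero increases neither $I(Q,H)$ nor $\|H-H_0\|_F$. By Lemma 1, we may then take $H$ diagonal outside a block $H_b$ with indices $i<j$. Replacing the other diagonal entries by their moduli $\sigma_l$ preserves the rate and feasibility.

Let $\sigma_i,\sigma_j$ be the column norms of $H_b$, and write $|\det H_b|=\tau\sigma_i\sigma_j$. All $\sigma_i,\sigma_j\ge0$ and $\tau\in[0,1]$ occur, and the rate is the bracket in (3).

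The rate is unchanged under $H_b\mapsto UH_b$ with $U$ unitary. With $\Sigma_b=\operatorname{diag}(\sigma_{0,i},\sigma_{0,j})$,

$$\min_U\|UH_b-\Sigma_b\|_F^2=\|H_b\|_F^2+\|\Sigma_b\|_F^2-2\|\sigma(H_b\Sigma_b)\|_1.$$

For a $2\times2$ matrix, $\|\sigma(X)\|_1^2=\|X\|_F^2+2|\det X|$. Thus $\|\sigma(H_b\Sigma_b)\|_1^2=a_i^2+a_j^2+2\tau a_ia_j$, which gives (4). ∎

## Appendix B: Proof of Theorem 2

Let $w$ be a probability vector and let $0\le\delta_j<s\le s'$. Superadditivity of the geometric mean gives

$$0\le s'-\prod_j(s'-\delta_j)^{w_j}\le s-\prod_j(s-\delta_j)^{w_j}.\tag{6}$$

Apply this in each coordinate to two points of $\mathcal D_k$, with $s'=\sigma_{0,i}$. Convexity of $\mathcal K$ and monotonicity of the norm then show that $\mathcal X$ is convex.

As in [1], $f$ is concave in $\lambda$ and convex in $x$. By the minimax theorem, it has a saddle point $(\lambda^*,x^*)$. Let $f^*$ be its value, and put $Q^*=\operatorname{diag}(\lambda^*)$ and $H^*=\operatorname{diag}(e^{x_1^*},\dots,e^{x_k^*},0,\dots,0)$.

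Condition 2 gives $H^*\in\mathcal H$. The diagonal of any $Q\in\mathcal Q$ lies in $B_{\mathcal Q}$, so Hadamard's inequality gives $I(Q,H^*)\le f^*$.

Now let $H\in\mathcal H$. Keeping only its leading $k\times k$ submatrix does not increase $I(Q^*,H)$. The singular values $\delta$ of the corresponding error submatrix lie in $\mathcal D_k$. Lemma 2 gives $I(Q^*,H)\ge f(\lambda^*,\log h)$.

The matrix $P$ is doubly stochastic, and $\mathcal K$ is convex and permutation invariant. By Birkhoff's theorem, $P\mathcal K\subseteq\mathcal K$. In other words,

$$\Big(s-\prod_j(s-\delta_j)^{P_{ij}}\Big)_{i\le k}\in\mathcal D_k.$$

By (6), $(\sigma_{0,i}-h_i)_{i\le k}\in\mathcal D_k$, that is, $\log h\in\mathcal X$. Therefore $I(Q,H^*)\le f^*\le I(Q^*,H)$ for all feasible $Q$ and $H$. Together with (2), this proves the theorem. ∎

## Appendix C: Proof of Theorem 3

Scale so that $\sigma_{\min}=1$, and put $a=1-1/p$. Note that $\rho_p\le a(1+1/p)<1$. For $x<0$, let $\delta=1-e^x$ and $\phi(x)=\delta^p$. Differentiation gives

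$$\frac{\phi''(x)}{\phi'(x)^2}=\psi(\delta):=\frac{a-\delta}{(1-\delta)\delta^p}.\tag{7}$$

**Sufficiency.** Assume $\varepsilon>0$, so that $p>1$. Let $G(x)=\sum_{i\le k}\phi(x_i)$. We claim that

$$G(x)<2a^p,\quad v\ne0,\quad\nabla G(x)\cdot v=0\quad\Longrightarrow\quad v^T\nabla^2G(x)v>0.\tag{8}$$

Put $w_i=\phi'(x_i)v_i$. Then $\sum_iw_i=0$, and the Hessian form is $\sum_i\psi(\delta_i)w_i^2$. At most one $\delta_i$ is at least $a$. After relabeling, the only nontrivial case is $\delta_1\ge a$ and $w_1\ne0$.

Let $d=(\sum_{i\ge2}\delta_i^p)^{1/p}<a$. Since $(1-\delta)/(a-\delta)$ increases on $(0,a)$, we have $\sum_{i\ge2}1/\psi(\delta_i)\le1/\psi(d)$. By Cauchy–Schwarz, the form is at least $(\psi(\delta_1)+\psi(d))w_1^2$.

Write $\delta_1^p=a^p(1+z)$ with $0\le z<1$. Then $d<d':=a(1-z)^{1/p}$. Concavity of the $p$th root gives $p(\delta_1-a)\le az\le p(a-d')$. Since $\psi$ strictly decreases on $(0,a]$,

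$$a^p\big(\psi(d)+\psi(\delta_1)\big)>\frac{az}{(1+az)(1-z)}-\frac{az}{(1-az)(1+z)}\ge0.$$

This proves (8).

Now take $x,y<0$ with $g=\max\{G(x),G(y)\}<\varepsilon^p$, and suppose that $G$ reaches $\varepsilon^p$ on $[x,y]$. The maximum of $G$ on $[\theta x,\theta y]$ is continuous in $\theta\in(0,1]$ and tends to zero with $\theta$. For some $\theta$ it therefore lies in $(g,\varepsilon^p)$. The endpoint values are at most $g$, so this maximum is interior, contradicting (8).

Hence $\{x<0:G(x)<\varepsilon^p\}$ is convex. Its closure is $\mathcal K$, so Theorem 2 applies.

**Sharpness.** Take $\sigma_0=(1,1,0,\dots,0)$ and $\rho_p<\varepsilon<1$. By concavity and symmetry, $\bar\lambda=(t/2,t/2,0,\dots,0)$ attains (1).

Suppose the gap is zero. Then (1) has a saddle point $(\bar\lambda,\sigma')$. Water-filling assigns equal positive powers only to equal gains, so $\sigma_1'=\sigma_2'\ge\bar\sigma:=1-2^{-1/p}\varepsilon$.

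Since $1-\bar\sigma>a$, equation (7) gives $\phi''(\log\bar\sigma)<0$. Thus $(\bar\sigma e^u,\bar\sigma e^{-u})$ is strictly feasible for small $u\ne0$, and some feasible pair has $\sigma_1\sigma_2<\bar\sigma^2$. For large $\gamma$, that pair gives a smaller rate against $\bar\lambda$ than $\sigma'$ does. This is a contradiction. ∎

## Appendix D: Proof of Theorem 4

Normalize the norm so that $\|(1,0,\dots,0)\|=1$, and take $\varepsilon=1$. Let $\mathbf 1_k$ denote $k$ ones, and let $k$ be maximal with $\|\mathbf 1_k\|=1$. Since the norm is not spectral, $k<m$. Fix $s\in(0,1)$ with $s\|\mathbf 1_{k+1}\|>1$. For small $\eta>0$, put

$$\sigma_0=(1+\eta,s\mathbf 1_k),\qquad b=\max\{b'\ge0:\|(b',s\mathbf 1_k)\|\le1\},\qquad h=1+\eta-b.$$

Then $b<s$ and $h>1-s$.

Every feasible $\sigma$ in (1) has $\sigma_1\ge\eta$. If $\sigma_2=\dots=\sigma_{k+1}=0$, it has $\sigma_1\ge h$. Use $\lambda=(t-k\zeta,\zeta\mathbf 1_k)$ with small $\zeta>0$, and consider any convergent sequence of minimizers as $\gamma\to\infty$. If one of $\sigma_2,\dots,\sigma_{k+1}$ has a positive limit, the rate minus $\log\gamma$ tends to infinity. Otherwise its lower limit is at least $\log((t-k\zeta)h^2)$. Letting $\zeta\to0$ gives

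$$\liminf_{\gamma\to\infty}\,(C_{\rm diag}-\log\gamma)\ge\log(th^2).\tag{9}$$

We now exhibit two feasible channels of rank one. The first is $\operatorname{diag}(h,0,\dots,0)$.

For the second, choose a real unit vector $v$ with $v_1^2/(1+\eta)+v_2^2/s=1$. The matrix $\operatorname{diag}(1+\eta,s)-vv^T$ is then singular. Use it as the leading block, with zeros elsewhere. The error has norm $\|(1,s\mathbf 1_{k-1})\|\le1$. Let $c_1,c_2$ be the squared norms of the two columns of the block. As $\eta\to0$, we have $v_2\to0$ and $c_1\to0$. Fix $\eta$ with $c_1<(1-s)^2<h^2$.

Since a diagonal covariance is optimal,

$$C_{\max\min}\le\log(1+\gamma c),\qquad c=\max_{\lambda\ge0,\ \lambda_1+\lambda_2\le t}\min\{h^2\lambda_1,\ c_1\lambda_1+c_2\lambda_2\}<th^2.$$

Comparison with (9) proves the strict inequality for large $\gamma$. If diagonal errors were always worst for diagonal covariances, we would have $C_{\max\min}=C_{\rm diag}$. This gives the last assertion. ∎

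## Appendix E: Proof of Lemma 1

There is only one constraint, so the Hessian of the Lagrangian at a minimizer has at most one negative direction. The next lemma turns this into a structural statement. Symbols in this appendix are local to it.

**Lemma 3.** *Let $T,R$ be Hermitian $n\times n$ matrices such that $T$ commutes with $R^2-TRT$. Suppose that the self-adjoint operator*

$$J(X)=TXT-RX-XR$$

*on $\mathbb C^{n\times n}$ has at most one negative eigenvalue, counted with multiplicity. Then $\mathbb C^n$ is an orthogonal sum of subspaces invariant under $T$ and $R$, all of dimension one except for at most one of dimension two.*

*Proof.* Put $q(X,Y)=\operatorname{Tr}(X^HJ(Y))$ and $q(X)=q(X,X)$. We use the following observation.

(∗) If $q$ vanishes on the span of $X$ and $Y$, then $J(X)$ and $J(Y)$ are linearly dependent.

Indeed, a nontrivial combination of $X$ and $Y$ is orthogonal to the negative eigenspace of $J$. Since $q$ vanishes on that combination, it lies in $\ker J$.

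**Step 1: Null vectors.** Split off an eigenspace of $T$, writing $T=tI\oplus T'$ and $R=\left(\begin{smallmatrix}R_0&B^H\\B&R'\end{smallmatrix}\right)$. The hypothesis gives $BR_0=(tT'-R')B$. Thus $B^HBR_0$ is Hermitian, so $R_0$ and $B^HB$ commute.

Diagonalize both on each eigenspace. This gives an orthonormal basis $e_i$ in which $T=\operatorname{diag}(t_i)$, the matrix $R^2-TRT$ is diagonal, and $R_{ij}=0$ whenever $i\ne j$ and $t_i=t_j$.

Put $r_i=R_{ii}$ and $n_i=Re_i-r_ie_i$. Diagonality of $R^2-TRT$ says that

$$(R+r_iI-t_iT)n_i=\|n_i\|_2^2\,e_i.\tag{10}$$

For $Z_i=n_ie_i^H$ and $\Omega_i=\|n_i\|_2^2e_ie_i^H+n_in_i^H$, it follows that

$$J(Z_i)=-\Omega_i,\qquad q(Z_i)=0,\qquad q(Z_j,Z_i)=-(n_j^Hn_i)R_{ij}\quad(i\ne j).\tag{11}$$

Decompose $\mathbb C^n$ orthogonally into minimal common invariant subspaces, and apply this construction to each. On a subspace of dimension at least two, every $n_i$ is nonzero. Then $q(Z_i)=0$ and $J(Z_i)\ne0$, so this subspace contributes a negative eigenvalue of $J$. There is therefore at most one such subspace. Restrict to it, and assume for contradiction that its dimension is at least three.

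If $q(Z_j,Z_i)=0$ for some $i\ne j$, then (∗) shows that $\Omega_i$ and $\Omega_j$ have the same range. This range is $\operatorname{span}(e_i,e_j)$ and contains $n_i,n_j$. It is therefore invariant, contrary to minimality. Hence $R_{ij}\ne0$ and $n_j^Hn_i\ne0$ for all $i\ne j$. In particular, the eigenvalues of $T$ are simple.

**Step 2: Normalization.** The commutation hypothesis is equivalent to $J(TR-RT)=0$. The substitution $(T,R)\mapsto(T-uI,R-uT+u^2I/2)$ preserves both $J$ and $TR-RT$. The substitution $(T,R)\mapsto(uT,u^2R)$ only rescales them. So we may assume that the extreme eigenvalues of $T$ are $t_1=1$ and $t_2=-1$. In a basis as in Step 1, after a phase change,

$$T=\begin{pmatrix}T_0&0\\0&T'\end{pmatrix},\quad R=\begin{pmatrix}R_0&B^H\\B&R'\end{pmatrix},\quad T_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad R_0=\begin{pmatrix}r_1&\nu\\\nu&r_2\end{pmatrix},$$

with $\nu>0$ and $-I\prec T'\prec I$.

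Let $\kappa=-1-r_1-r_2$. Equation (10) gives $R'B=T'BT_0-BR_0$ and

$$\Gamma:=B^HB=\begin{pmatrix}\beta_1&c\\c&\beta_2\end{pmatrix},\qquad c=\kappa\nu.$$

Here $c=n_1^Hn_2\ne0$. The matrices $e_1e_2^H$ and $e_2e_1^H$ are $q$-orthogonal, and both have $q$-value $\kappa$. Hence $\kappa>0$.

Put $g=\det\Gamma$, $\Theta=B^HT'B$, and $\Xi=B^HR'B=\Theta T_0-\Gamma R_0$. Also put $\alpha_1=r_1+\beta_2/\kappa$ and $\alpha_2=r_2+\beta_1/\kappa$. Since $\Xi$ is Hermitian,

$$\Theta_{12}=c\theta,\qquad\text{where }\ 2\theta=\alpha_1-\alpha_2.$$

Thus $\Gamma,\Theta,\Xi$ are real, and

$$\Xi-\frac g\kappa I=\begin{pmatrix}\Theta_{11}-\alpha_1\beta_1&-c(\theta+\alpha_2)\\-c(\theta+\alpha_2)&-\Theta_{22}-\alpha_2\beta_2\end{pmatrix}.\tag{12}$$

Let $p=(1+\theta)/2$ and $\bar p=1-p$, and define $d_1,d_2$ by

$$P:=\tfrac12(\Gamma+\Theta)=p\Gamma+\operatorname{diag}(d_1,d_2),\qquad N:=\tfrac12(\Gamma-\Theta)=\bar p\Gamma-\operatorname{diag}(d_1,d_2).$$

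Both $P$ and $N$ are positive definite if $\operatorname{rank}B=2$.

**Step 3: A nonnegative quadratic form.** By (11), $q(Z_1,Z_2)=-c\nu\ne0$, so the span of $Z_1,Z_2$ contains a negative direction. Therefore $q\ge0$ on its $q$-orthogonal complement. Projecting a Hermitian $X$ onto that complement gives

$$q(X)+\frac2{c\nu}\operatorname{Tr}(\Omega_1X)\operatorname{Tr}(\Omega_2X)\ge0.\tag{13}$$

For real $x_1,x_2,y_1,y_2,y$, let $s=x_1+x_2$ and take

$$X=\begin{pmatrix}x_1&\nu s/\kappa\\\nu s/\kappa&x_2\end{pmatrix}\oplus BYB^H,\qquad Y=\begin{pmatrix}y_1&y\\y&y_2\end{pmatrix}.$$

Then $\operatorname{Tr}(\Omega_iX)=\nu^2s+u_i$, where $u_i=\beta_ix_i+(\Gamma Y\Gamma)_{ii}$. Inequality (13) becomes $\Psi\ge0$, where

$$\begin{aligned}\Psi={}&(1-2r_1)x_1^2+(1-2r_2)x_2^2+\operatorname{Tr}(Y\Theta Y\Theta)-2\operatorname{Tr}(Y\Gamma Y\Xi)\\&+\frac{2s(u_1+u_2)}\kappa+\frac{2\kappa u_1u_2}{c^2}.\end{aligned}\tag{14}$$

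**Step 4: Evaluation on a subspace.** Choose

$$x_1=-\operatorname{Tr}(YP),\qquad x_2=-\operatorname{Tr}(YN).\tag{15}$$

Then $s=-\operatorname{Tr}(Y\Gamma)$, and

$$\vartheta:=x_2-x_1=\operatorname{Tr}(Y\Theta)=-\theta s+2(d_1y_1+d_2y_2).$$

We use the $2\times2$ identity $UVU=\operatorname{Tr}(UV)U-(\det U)\operatorname{adj}V$. It gives $u_1=-\beta_1x_2-gy_2$ and $u_2=-\beta_2x_1-gy_1$. Put $L=P_{12}N_{12}-P_{11}N_{22}$. From $\Xi=\Theta T_0-\Gamma R_0$,

$$\det\Theta-\operatorname{Tr}(\Xi\operatorname{adj}\Gamma)=\det\Theta-\beta_2\Theta_{11}+\beta_1\Theta_{22}-(1+\kappa)g=4L-\kappa g.$$

The first two terms of (14), and the next two, are therefore respectively

$$\vartheta^2-2s(r_1x_1+r_2x_2)-2\kappa x_1x_2,\qquad\vartheta^2+2s\operatorname{Tr}(Y\Xi)-2(4L-\kappa g)\det Y.$$

Consequently,

$$\frac\Psi2=\vartheta^2+s\operatorname{Tr}(YE)-4L\det Y+\kappa\Big[g\det Y-x_1x_2+\frac{u_1u_2}{c^2}\Big],\tag{16}$$

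where, by (12),

$$E=\Xi-\frac g\kappa I+\alpha_1P+\alpha_2N=\theta^2\Gamma+4\operatorname{diag}(pd_1,-\bar pd_2).$$

The bracket in (16) equals

$$\frac g{c^2}\big[(x_1+\beta_1y_1)(x_2+\beta_2y_2)-c^2y^2\big].$$

This is nonpositive, because the two factors in parentheses sum to $-2cy$. Substituting $\vartheta$ and $E$ in the remaining terms of (16), we obtain, under (15),

$$0\le\Psi\le8F(Y),\tag{17}$$

$$F(Y):=(d_1y_1+d_2y_2)^2+\operatorname{Tr}(Y\Gamma)(pd_2y_2-\bar pd_1y_1)-L\det Y.$$

**Step 5: Contradiction.** Since $c\ne0$, the rank of $B$ is one or two.

*Rank two.* Taking $y_1=y_2=0$ in (17) gives $L\ge0$. Thus $p\bar pc^2\ge P_{11}N_{22}>0$, and $p,\bar p>0$. For $y=0$, expansion gives

$$F=-d_1N_{11}y_1^2+(d_1d_2+p\bar pg)y_1y_2+d_2P_{22}y_2^2.$$

The middle coefficient equals $\bar p\det P+p\det N>0$. Since $F\ge0$, both outer coefficients are positive. Hence $w:=-d_1d_2>0$.

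Now take $y_1=d_2$ and $y_2=-d_1$, and put $L'=N_{11}P_{22}-P_{12}N_{12}$. Since $\beta_1d_2-\beta_2d_1=L+L'$,

$$F=Ly^2+2cwy+wL'.$$

From $cd_i=N_{12}P_{ii}-P_{12}N_{ii}$, we get

$$c^2w-LL'=\det P\,\det N>0.$$

So this polynomial in $y$ has positive discriminant and takes a negative value, also when $L=0$. This contradicts (17).

*Rank one.* Let the unit vector $b$ span the range of $B$. Then $\Theta=\theta\Gamma$ with $\theta=b^HT'b\in(-1,1)$. Thus $p,\bar p>0$ and $d_1=d_2=g=L=0$, so $\Psi=0$ under (15).

Choose $Y$ with $\operatorname{Tr}(Y\Gamma)=-1$. Then $(x_1,x_2)=(p,\bar p)$, $u_1=-\beta_1\bar p$, and $u_2=-\beta_2p$. The form (14) is nonnegative for all $x_1,x_2,Y$, so its derivatives vanish at this point. But

$$\frac12\frac{\partial\Psi}{\partial x_1}=p\Big(1-2r_1+\frac{\beta_1-\beta_2}\kappa-\kappa\Big)=p(2-2\theta)=4p\bar p>0.$$

This contradiction proves Lemma 3. ∎

*Proof of Lemma 1.* The minimum over the ball, and the minimum over its compact subset of one-block errors, are both continuous in $(\Sigma,\Lambda)$. We may thus assume that $\Lambda$ has distinct positive diagonal entries. We may also assume $0<\varepsilon<\|\Sigma\|_F$, as the other cases are trivial.

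With $A=\Lambda^{-1}$, the task is to minimize $\log\det(A+H^HH)$ over $\|H-\Sigma\|_F\le\varepsilon$. Let $H$ be a minimizer and put $W=(A+H^HH)^{-1}$. Since $H\ne0$, the gradient $2HW$ is nonzero. The constraint is therefore active, and $\Sigma-H=\mu HW$ for some $\mu>0$. Scaling $(\Sigma,H,\varepsilon,A)$ to $(u\Sigma,uH,u\varepsilon,u^2A)$ lets us take $\mu=1$. Thus

$$H=\Sigma M^{-1},\qquad M=I+W.$$

The Lagrangian $\mathcal L(H')=\log\det(A+H'^HH')+\|H'-\Sigma\|_F^2$ is stationary at $H$. By the second-order necessary condition, its Hessian is nonnegative on a real hyperplane.

For positive definite $K$ and $W'$, we have the standard bound $\log\det K\le\operatorname{Tr}(W'K)-\log\det W'-n$. It gives

$$\mathcal L\big(\Sigma(I+W')^{-1}\big)\le\Phi(W'):=\operatorname{Tr}(AW')-\log\det W'-n+\operatorname{Tr}\big(\Sigma^2W'(I+W')^{-1}\big),$$

with equality at $W'=W$. Hence the Hessian of $\Phi$ at $W$ also has at most one negative eigenvalue. In the Hermitian direction $M^{1/2}XM^{1/2}$, it equals $\operatorname{Tr}(TXTX)-2\operatorname{Tr}(RX^2)$, where

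$$T=I+W^{-1},\qquad R=M^{-1/2}\Sigma^2M^{-1/2}=T-M^{1/2}AM^{1/2}.$$

The operator $J$ on $\mathbb C^{n\times n}$ is the complexification of its restriction to Hermitian matrices. It therefore has at most one negative eigenvalue.

The relation $A\Sigma^2=\Sigma^2A$ reads $M^{-1}(T-R)R=R(T-R)M^{-1}$. Substitute $M^{-1}=I-T^{-1}$ and multiply by $T$ on both sides. The result says that $T$ commutes with $R^2-TRT$.

Lemma 3 now applies. Its subspaces are invariant under $M$, which is a function of $T$, and hence under $A=M^{-1/2}(T-R)M^{-1/2}$. Since $A$ is diagonal with distinct entries, they are coordinate subspaces. So $H=\Sigma M^{-1}$ has the required form. ∎

## Appendix F: Proof of Lemma 2

Let $H=\Sigma+\Delta$. As in [1], we pass to principal minors. By the Cauchy–Binet formula,

$$\det(I+H\Lambda H^H)=\sum_S\det\big((H^HH)(S)\big)\prod_{i\in S}\lambda_i\ \ge\ \sum_S|\det H(S)|^2\prod_{i\in S}\lambda_i.$$

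It suffices to prove $|\det H(S)|\ge\prod_{i\in S}h_i$ for each nonempty $S$.

Put $D=\operatorname{diag}(\delta)$, $K=UDU^H$, and $K'=VDV^H$. Let $X$ and $Y$ consist of the rows indexed by $S$ of $\Sigma^{-1/2}UD^{1/2}$ and $\Sigma^{-1/2}VD^{1/2}$, respectively. Both are strict contractions. Hölder's inequality gives

$$2\big|\operatorname{Tr}(XY^H)^l\big|\le\operatorname{Tr}(XX^H)^l+\operatorname{Tr}(YY^H)^l\qquad(l\ge1).$$

Summing the logarithmic series yields Hua's inequality, $|\det(I+XY^H)|^2\ge\det(I-XX^H)\det(I-YY^H)$. Equivalently,

$$|\det H(S)|^2\ge\det\big((\Sigma-K)(S)\big)\det\big((\Sigma-K')(S)\big).\tag{18}$$

The Golden–Thompson inequality states that $\operatorname{Tr}e^{A+B}\le\operatorname{Tr}(e^Ae^B)$ for Hermitian $A,B$ [8]. For $u>0$, it gives

$$\operatorname{Tr}e^{-u(\Sigma-K)(S)}\le\sum_{i\in S}\big[e^{-u(s_iI-K(S))}\big]_{ii}.$$

Integrate this using $\log x=\int_0^\infty(e^{-u}-e^{-ux})\,du/u$. Then use $\log(M(S))\succeq(\log M)(S)$ for $M\succ0$, a consequence of the operator concavity of the logarithm [8]. We obtain

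$$\log\det\big((\Sigma-K)(S)\big)\ge\sum_{i\in S}\big[\log(s_iI-K(S))\big]_{ii}\ge\sum_{i\in S}\sum_j|U_{ij}|^2\log(s_i-\delta_j).$$

The same bound holds for $K'$, with $V$ in place of $U$. Inserting both in (18) completes the proof. ∎
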